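\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\PD}{\partial}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bistatic SAR with Multiple Scattering]
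{Global Uniqueness in Bistatic Synthetic Aperture Radar Imaging with Multiple Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study synthetic aperture radar without the Born approximation. The ground is modeled in the usual way by a perturbation $V(x_1,x_2)\delta(x_3)$ of the squared slowness, and all orders of multiple scattering are kept. Let the transmitter stand at a fixed point under a straight flight line. We show that the signal recorded for a finite time on an arbitrarily short segment of the line determines every smooth, nonnegative, compactly supported $V$ lying on one side of the flight track. No smallness, analyticity or genericity is assumed. We then prove global uniqueness for far-field monostatic and common offset data on a short arc of a circle that does not enclose the zenith. In each case the data depend on two variables, as $V$ does. For a ground of potential type, we allow bounded measurable scenes and an open set of transmitter positions.
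\end{abstract}

\maketitle

\section{Introduction}

A synthetic aperture radar (SAR) records echoes from the ground as a function of two variables, the position along a flight path and the time. From these one wants to recover the ground reflectivity $V$, which is also a function of two variables. The system is called monostatic if one antenna both transmits and receives, and bistatic if two antennas at different locations are used. We refer to \cite{CB} for the physical background.

The echoes depend nonlinearly on $V$, because a wave can scatter many times before it leaves the scene. The mathematical theory of SAR has been built on the Born approximation, which keeps only single scattering. The data are then integrals of $V$ over circles or ellipses. Injectivity of the circular transform was studied in \cite{And,AQ}. The microlocal structure of the monostatic problem was found by Nolan and Cheney \cite{NC} and Felea \cite{Felea}; see also \cite{SU}. Krishnan and Quinto \cite{KQ} carried this analysis over to bistatic SAR with a common offset, and other bistatic geometries were treated in \cite{AFKNQ1,AFKNQ2}.

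These results concern the linearized problem, and they do not say whether the true echoes determine the scene. The Born approximation is especially hard to remove here. At frequency $\omega$ the strength of the scattering is $\omega V$, so no scene is a weak scatterer at all frequencies. Models that go beyond single scattering have been proposed \cite{GT}, and there are numerical methods for nonlinear SAR inversion \cite{DMZ,BGMZ}. However, we know of no global uniqueness theorem for the nonlinear problem.

Inverse problems in which the data have as many variables as the unknown are called formally determined. For the wave equation with impulsive sources, the classical examples are backscattering and fixed angle scattering, and they remain largely open; see the discussion in \cite{ELLPT}. Uniqueness is known generically \cite{Stefanov}, under angular control \cite{RU}, and with two incident waves \cite{RS}. The last result adapts the Carleman method of \cite{BK}; see \cite{KLN} for recent work with one point source. In the single-source results, the wave is observed on a whole surface. For a coefficient carried by a plane, \cite{HLP} recovers statistical parameters of a random impedance from backscattering. In SAR the receiver only traces a curve, and the scene itself is wanted.

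In this paper, we prove global uniqueness for the scalar wave model from which \cite{KQ} starts, without linearizing it. Our main result, Theorem \ref{thm:line}, concerns a stationary transmitter placed under a straight flight line, for instance on a mast. The signal received during a finite time on any segment of the line determines every smooth compactly supported $V\ge0$ on one side of the flight track. Some restriction of this kind is needed, since $V(x_1,x_2)$ and $V(x_1,-x_2)$ produce the same data. Theorem \ref{thm:circle} treats moving transmitters. Two distant antennas follow the same circle with a constant offset, and the monostatic case is included. As a consequence, far-field monostatic data determine $V$ along every path that is not algebraic (Corollary \ref{cor:nonalg}). Theorem \ref{thm:rough} shows that, for a ground of potential type, neither smoothness of the scene nor exact alignment of the transmitter is needed.

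The reason behind Theorems \ref{thm:line} and \ref{thm:rough} is geometric. A receiver on a line sees a ground point only through its along-track position and its slant range. If the transmitter is low enough, the incident front moves \emph{more slowly than light} in these two coordinates. Multiply scattered waves still cannot overtake the front, since they travel in the physical space. The front is therefore a timelike surface with all the sources on one side of it. This allows us to test the sources against waves that are complex exponentials on the front and decay along every path of multiple scattering. Testing a difference of coefficients against complex exponentials goes back to Calder\'on and to Sylvester and Uhlmann \cite{SyU}. The exact waves we use are of a known type, the focus wave modes of Bateman and Brittingham \cite{Brit}.

Our method does not reach the geometry of \cite{KQ} itself, in which both antennas are on the same straight line, or a circle centered at the zenith. We also make no claim of stability. With a short aperture, even the linear problem is severely ill-posed.

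The paper is organized as follows. Section \ref{sect:prelim} gives the nonlinear model, the classes of phases and amplitudes that we use, and a uniqueness criterion. In Section \ref{sect:wkb} we compute the multiple scattering of our test waves. Sections \ref{sect:line} and \ref{sect:circle} treat the linear and circular trajectories, and Section \ref{sect:rough} treats scenes with singularities. Two technical proofs are given in the Appendix.

\section{Preliminaries}\label{sect:prelim}

\subsection{The bistatic nonlinear scattering model}
We take the speed of light to be $1$, write $\Box=\PD_t^2-\Delta$, and identify $y\in\Rb^2$ with the ground point $(y,0)$. Let $K\subset\Rb^2$ be a closed rectangle with sides parallel to the axes. We denote by $\Vc(K)$ the set of smooth functions $V\ge0$ supported in the interior of $K$. The sign condition says that waves are not faster in the ground than in the air.

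A transmitter at a point $\g_T$ above the ground generates the field $E$ given by
\begin{equation}\label{model}
\Box E+V(x_1,x_2)\delta(x_3)\PD_t^2E=\delta(t)\delta(x-\g_T),\qquad E=0\ \text{ for }t<0.
\end{equation}
Put $r(y)=|y-\g_T|$, and note that $|\nabla r|<1$. On the ground, the incident field is $E^{\mathrm{in}}=\delta(t-r)/(4\pi r)$. We understand \eqref{model} as the Lippmann--Schwinger equation
\begin{equation}\label{LS}
E=E^{\mathrm{in}}+\Sc J,\qquad J=-V\PD_t^2E|_K,\qquad
\Sc J(x,t)=\int_K\frac{J(y,t-|x-y|)}{4\pi|x-y|}\,\D y.
\end{equation}
A receiver at $\g_R(s)$ records
\[
d_V(s,t)=\Sc J(\g_R(s),t).
\]
The Born approximation consists in replacing $E$ by $E^{\mathrm{in}}$ in the induced source $J$. We do not make it.

After a Laplace transform in $t$, equation \eqref{LS} on $K$ becomes $(1+A(p))\widehat E=\widehat E^{\mathrm{in}}$, where
\[
A(p)g(y)=p^2\int_K\frac{e^{-p|y-y'|}}{4\pi|y-y'|}V(y')g(y')\,\D y'.
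\]
The next lemma, proved in the Appendix, says that this equation is well posed and respects the speed of light.

\begin{lemma}\label{lem:res}
Let $V\in\Vc(K)$. Then $1+A(p)$ is invertible on $C(K)$ for $\re p>0$. If $\sigma=\re p\ge1$ and $\ell:K\to\Rb$ has Lipschitz constant at most $1$, then
\begin{equation}\label{res}
\|e^{\sigma\ell}(1+A(p))^{-1}g\|_\infty\le C|p|^5\|e^{\sigma\ell}g\|_\infty,
\end{equation}
with $C$ depending only on $V$ and $K$. For $\re p>1$, the kernel of $(1+A(p))^{-1}-1$ is $p^{13}\int e^{-pt}\Gamma(y,y',t)\,\D t$, where $|\Gamma|\le Ce^t/|y-y'|$ and $\Gamma=0$ for $t<|y-y'|$.
\end{lemma}

Thus \eqref{LS} has a unique causal solution, and $E|_K$ and $J$ are supported in $\{t\ge r(y)\}$. We also need the time-reversed operators. They act on functions $w(y,t)$ that vanish for large $t$ and are continuous together with all their $t$-derivatives. Using polar coordinates about $y$, we put
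\begin{equation}\label{Aop}
\Ac_Vw(y,t)=\frac1{4\pi}\int_{S^1}\int_0^\infty(V\PD_t^2w)(y+\varrho e,t+\varrho)\,\D\varrho\,\D e.
\end{equation}
By Lemma \ref{lem:res}, the inverse of $1+\Ac_V$ is
\begin{equation}\label{Rop}
\Rc_Vw(y,t)=w(y,t)-\iint\Gamma(y,y',t')\,\PD_t^{13}w(y',t+t')\,\D y'\D t'.
\end{equation}
Both operators use only the values of $w$ in the forward light cone of $(y,t)$. The same kernel gives $E$. Hence, for $\psi\in C^\infty(\Rb)$ vanishing for large $t$,
\begin{equation}\label{pair}
\langle E(y^0,\cdot),\psi\rangle=\Rc_V\Big[\frac{\psi(t+r(y))}{4\pi r(y)}\Big](y^0,0).
\end{equation}
All pairings and dot products in this paper are bilinear.

\begin{lemma}\label{lem:diff}
Let $V_1,V_2\in\Vc(K)$ have fields $E_1,E_2$ and induced sources $J_1,J_2$. Put $f=V_1-V_2$ and $J=J_1-J_2$. For smooth $v$ vanishing for large $t$,
\[
\langle J,v\rangle=-\int_Kf(y)\,\big\langle E_1(y,\cdot),\PD_t^2\Rc_{V_2}v(y,\cdot)\big\rangle\,\D y.
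\]
\end{lemma}

\begin{proof}
By \eqref{LS}, $J+V_2\PD_t^2\Sc J=-f\PD_t^2E_1$. Pair this with $w=\Rc_{V_2}v$. The left side gives $\langle J,w+\Ac_{V_2}w\rangle=\langle J,v\rangle$.
\end{proof}

\subsection{Admissible phases and $S(m)$ classes}
Let $\nu$ be a parameter in a compact convex subset of a Euclidean space, and let
\[
D=\{(y,t,\nu):y\in K,\ t_0(y,\nu)\le t\le t_1\}.
\]
Here $t_0$ is continuous and has Lipschitz constant at most $1$ in $y$. So a forward light ray that starts in $D$ stays in $D$ as long as $y\in K$ and $t\le t_1$. The derivative along such a ray is $Z_e=\PD_t+e\cdot\nabla_y$, $e\in S^1$. Let $\Cc$ be a closed subset of $\Cb^d\setminus0$ that is invariant under positive dilations. For $\theta\in\Cb^d$ we write $\lambda=|\theta|$.

\begin{definition}
Let $\Phi(y,t,\nu;\theta)$ be smooth near $D$ and complex linear in $\theta$. We call $\Phi$ an \emph{admissible phase} if
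\[
\re Z_e\Phi\ge0\quad\text{and}\quad Z_e\Phi\ne0\qquad\text{on $D$, for all }e\in S^1,\ \theta\in\Cc.
\]
\end{definition}

The first condition says that $|e^{-\Phi}|$ does not increase into forward light cones. The second excludes waves that graze the ground. By compactness, $|Z_e\Phi|\ge c\lambda$ for $\theta$ in a conic neighborhood of $\Cc$.

\begin{definition}
Let $m=m(y,\nu,\lambda)>0$ be bounded by a power of $\lambda$. The class $S(m)$ consists of the functions $B(y,t,\nu;\theta)$ that are smooth on $D$, holomorphic for $|\theta|>1$ in a conic neighborhood of $\Cc$, and satisfy there
\[
|\PD^jB|\le C_j\,m\,\lambda^{j/2},\qquad j=0,1,2,\dots,
\]
for every derivative $\PD^j$ of order $j$ in $(y,t,\nu)$. We use the same notation for functions of $(z;\theta)$ with $z\in\Rb^n$.
\end{definition}

The factor $\lambda^{j/2}$ is dictated by the edge of the scene. Since $V\ge0$, we have $|\nabla V|\le C\sqrt V$. Therefore
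\begin{equation}\label{Vclass}
V\in S(M/\lambda),\qquad\text{where }M=1+\lambda V.
\end{equation}

Our first two theorems will be reduced to the following criterion, which is proved in the Appendix. For $\tau\ge0$ and $\xi\in\Rb^n$ we write $\jx=(\tau^2+|\xi|^2)^{1/2}$.

\begin{proposition}\label{prop:crit}
Let $n=2$ or $3$. Let $\theta(\tau,\xi)\in\Cb^d\setminus0$ be continuous and homogeneous of degree one on $\{\tau\ge0\}\setminus0$, and let $\Cc$ be its range. Let
\[
m(z,\lambda)=\frac{\lambda^2}{(1+\lambda W_1(z))(1+\lambda W_2(z))},\qquad z\in\Rb^n,
\]
with bounded $W_1,W_2\ge0$. Let $a\in S(m)$ satisfy $|a|\ge cm$ for large $\lambda$. Let $g\in C_0^\infty(\Rb^n)$ and $g_\tau=e^{-\tau z_1}g$, and let $L$ be a constant with $z_1<L$ on $\supp g$. Suppose that, for some $N_0$, all large $\tau$ and all $\xi$,
\begin{equation}\label{crit}
\Big|\int e^{-\I\xi\cdot z}a(z;\theta(\tau,\xi))g_\tau(z)\,\D z\Big|
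\le C\jx^{-2}\|g_\tau\|_{L^2}+C\jx^{N_0}e^{-L\tau}.
\end{equation}
Then $g=0$.
\end{proposition}

It matters that $\theta$ need only be continuous, because it will contain the function $\sqrt{\zeta^2+\beta^2}$, with $\beta$ real. For $\re\zeta>0$ we take the root with positive real part. It extends continuously to $\re\zeta\ge0$ and lies in the same closed quadrant as $\zeta$. The formula $2(\re w)^2=|w^2|+\re w^2$ gives
\begin{equation}\label{sqrt}
\re\sqrt{\zeta^2+\beta^2}\ge\re\zeta.
\end{equation}

\section{Multiple scattering of admissible waves}\label{sect:wkb}

In this section $\Phi$ is admissible, $V\in\Vc(K)$ and $M=1+\lambda V$. We show that all orders of scattering together change only the amplitude of a wave $e^{-\Phi}B$. The leading effect is division by the function
\[
Q=1+\frac{V\Phi_t^2}{4\pi}\int_{S^1}\frac{\D e}{Z_e\Phi}.
\]

\begin{lemma}\label{lem:Q}
In a conic neighborhood of $\Cc$, $|\Phi_t|$ is comparable to $\lambda$ and $|Q|$ is comparable to $M$. Moreover, $1/Q\in S(1/M)$.
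\end{lemma}

\begin{proof}
Let $\theta\in\Cc$, $p=\Phi_t$ and $k=\nabla_y\Phi$. Then $|\re k|\le\re p$. We have
\[
\frac1{4\pi}\int_{S^1}\frac{\D e}{p+e\cdot k}=\frac1{2\Lambda},\qquad \Lambda^2=p^2-k\cdot k\neq0.
\]
Indeed, four times the square of the left side, multiplied by $p^2-k\cdot k$, equals $1$ for real $p>|k|$. This persists for $\re p>|\re k|$ by analyticity, and in our case by continuity. Since the integrand has nonnegative real part, $\re\Lambda\ge0$.

We claim that $p^2/\Lambda\notin(-\infty,0]$. If $\re p=0$, then $p$ and $k$ are imaginary and $|p|>|k|$. So $p/\Lambda>0$, and $p^2/\Lambda$ is imaginary and nonzero. If $\re p>0$, add the identities $2\re w\,\re(\bar pw)=\re(\bar pw^2)+|w|^2\re p$ for $w=k_1,k_2,\Lambda$. This gives
\[
2\re\Lambda\,\re(\bar p\Lambda)=(|p|^2+|k|^2+|\Lambda|^2)\re p-2\re k\cdot\re(\bar pk)\ge|\Lambda|^2\re p>0.
\]
Hence $p$ and $p/\Lambda$ both have positive real part, and the claim follows.

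In particular $p\ne0$. By homogeneity, $p^2/(\lambda\Lambda)$ stays in a compact subset of $\Cb\setminus(-\infty,0]$ for $\theta$ in a conic neighborhood of $\Cc$. Since $V\ge0$, the modulus of $Q=1+Vp^2/(2\Lambda)$ is comparable to $M$. By \eqref{Vclass}, $Q\in S(M)$, and so $1/Q\in S(1/M)$.
\end{proof}

\begin{proposition}\label{prop:wkb}
Let $B\in S(m)$ vanish for $t\ge t_1-1$, and extend it by zero for $t>t_1$. For every $N$ there is $B'\in S(\lambda^{-1/2}m/M)$, also vanishing for $t\ge t_1-1$, such that on $D$, for $\theta\in\Cc$,
\begin{equation}\label{wkb}
\Rc_V(e^{-\Phi}B)=e^{-\Phi}\Big(\frac BQ+B'\Big)+R,\qquad
|\PD_t^jR|\le C\lambda^{-N}|e^{-\Phi}|\quad(j\le N).
\end{equation}
Similarly, if $\Phi=pt+k\cdot y$ is admissible and $\re p\ge1$, then
\begin{equation}\label{wkb2}
(1+A(p))^{-1}e^{-k\cdot y}=e^{-k\cdot y}\Big(\frac1Q+B'+O(\lambda^{-N})\Big)
\end{equation}
with $B'\in S(\lambda^{-1/2}/M)$ independent of $t$.
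\end{proposition}

\begin{proof}
Put $B_0=B/Q\in S(m/M)$. Then $V\PD_t^2(e^{-\Phi}B_0)=e^{-\Phi}G$, where by \eqref{Vclass}
\[
G=V(\PD_t-\Phi_t)^2B_0\in S(\lambda m),\qquad G-V\Phi_t^2B_0\in S(\lambda^{1/2}m).
\]
Let $L_eG=Z_e(G/Z_e\Phi)$. The operator $L_e$ maps each class $S(m')$ into $S(\lambda^{-1/2}m')$, uniformly in $e$. Integrating by parts $l$ times along a ray gives
\begin{align*}
\int_0^\infty(e^{-\Phi}G)(y+\varrho e,t+\varrho)\,\D\varrho
&=\Big(e^{-\Phi}\sum_{i<l}\frac{L_e^iG}{Z_e\Phi}\Big)(y,t)\\
&\quad+\int_0^\infty(e^{-\Phi}L_e^lG)(y+\varrho e,t+\varrho)\,\D\varrho.
\end{align*}
There is no other boundary term, because $G$ vanishes near $\PD K$ and for $t\ge t_1-1$. Since $|e^{-\Phi}|$ does not increase along the ray, the last integral satisfies the estimate for $R$ in \eqref{wkb}, with any prescribed $N$, when $l$ is large. Integrating over $e$ and using \eqref{Aop}, we get
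\[
(1+\Ac_V)(e^{-\Phi}B_0)=e^{-\Phi}(B-B^{(1)})+R^{(1)},\qquad B^{(1)}\in S(\lambda^{-1/2}m),
\]
where $R^{(1)}$ is a remainder of this kind.

Now repeat the construction with $B^{(1)}$ in place of $B$, and so on. After finitely many steps we obtain $B'\in S(\lambda^{-1/2}m/M)$ such that
\[
R'=e^{-\Phi}B-(1+\Ac_V)\big(e^{-\Phi}(B_0+B')\big)
\]
satisfies the estimate in \eqref{wkb} with $N+13$ in place of $N$. Put $R=\Rc_VR'$. In \eqref{Rop} the point $(y',t+t')$ lies in the forward cone of $(y,t)$, where $|e^{-\Phi}|$ is no larger than at $(y,t)$. This proves \eqref{wkb}.

For $\Phi=pt+k\cdot y$, formula \eqref{Aop} gives $\Ac_V(e^{-pt}w)=e^{-pt}A(p)w$ for $w=w(y)$. So the same construction applies to $B=1$, with amplitudes independent of $t$. In the last step we use \eqref{res} with $\ell(y)=\re k\cdot y/\re p$. This proves \eqref{wkb2}.
\end{proof}

\section{Stationary transmitter and receiver in a linear trajectory}\label{sect:line}

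In this section $K\subset\{y_2>0\}$, and the receiver follows
\[
\g_R(s)=(s,0,h),\qquad s\in I,
\]
where $h>0$ and $I$ is a nonempty open interval.

We first rotate the scene about the flight line. Let $\rho=(y_2^2+h^2)^{1/2}$ be the slant range. Write points of a second copy of $\Rb^3$ as $X=(X_1,X')\in\Rb\times\Rb^2$, and consider the solid ring
\[
\wt K=\{X=(y_1,\rho\vartheta):y\in K,\ \vartheta\in S^1\}.
\]
Near $\wt K$ we regard $y$ and $\vartheta$ as functions of $X$. Then $\D X=y_2\,\D y\,\D\vartheta$. To a source $J(y,t)$ on $K$ we associate the source $F(X,t)=J(y,t)/(2\pi y_2)$ on $\wt K$, so that
\begin{equation}\label{lift}
\langle F,U\rangle=\frac1{2\pi}\int_{S^1}\langle J,U(y_1,\rho\vartheta,t)\rangle\,\D\vartheta.
\end{equation}

\begin{proposition}\label{prop:nonrad}
There is $T_*$, depending only on $h$, $I$ and $K$, with the following property. Suppose $J$ is supported in $K\times[0,\infty)$ and $\Sc J(\g_R(s),t)=0$ for $s\in I$ and $t<T$. Then there is a distribution $\varphi$ on $\{t<T-T_*\}$ with $\Box\varphi=F$, whose support lies in $\wt K\times\Rb$ and in the causal future of $\supp F$.
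\end{proposition}

The proof uses the following classical fact; compare \cite{John}.

\begin{lemma}\label{lem:john}
Let $\varphi$ be a smooth solution of $\Box\varphi=0$ in the set
\[
\{|X-X^0|<\delta,\ t<t_1-|X-X^0|\}.
\]
If $\varphi$ vanishes to infinite order on $\{X^0\}\times(-\infty,t_1)$, then $\varphi=0$ in this set.
\end{lemma}

\begin{proof}
Take $X^0=0$. Let $H$ be a homogeneous harmonic polynomial of degree $j$. The mean of $H(\PD_X)\varphi$ over $|X|=\varrho$, multiplied by $\varrho$, solves the wave equation in $(\varrho,t)$ with zero Cauchy data on $\varrho=0$. So this mean is zero. For fixed $t$ it follows that $\varphi$ is orthogonal to $H(\PD_X)[\psi(|X|^2)]=2^jH(X)\psi^{(j)}(|X|^2)$, for every radial test function $\psi(|X|^2)$ in the ball where $\varphi(\cdot,t)$ is defined. Hence all spherical harmonic components of $\varphi$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonrad}]
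Let $\varphi_0$ be the retarded solution of $\Box\varphi_0=F$. It is invariant under rotations of $X'$. The distance from $(s,0,0)$ to $(y_1,\rho\vartheta)$ equals $|\g_R(s)-y|$. Therefore
\[
\varphi_0(s,0,0,t)=\Sc J(\g_R(s),t)=0\qquad(s\in I,\ t<T).
\]
To study the support of $\varphi_0$ we may convolve it in $t$ with an approximate identity supported in $t>0$. It is then smooth for $X\notin\wt K$. Its Taylor series on the axis has the form $\sum_jc_j(X_1,t)|X'|^{2j}$, and the wave equation gives $4(j+1)^2c_{j+1}=(\PD_t^2-\PD_{X_1}^2)c_j$. So $\varphi_0$ vanishes to infinite order at $(s,0,0)$ for $s\in I$ and $t<T$.

Fix $s\in I$. Every $X\notin\wt K$ within distance $1$ of $\wt K$ can be joined to $(s,0,0)$ by a polygonal path that avoids $\wt K$ and has length less than a fixed number $T_*$. Repeated use of Lemma \ref{lem:john} along the path shows that $\varphi_0(X,t)=0$ for $t<T-T_*$. We obtain $\varphi$ by multiplying $\varphi_0$ by a cutoff in $X$ that equals $1$ near $\wt K$ and is supported within distance $1$ of it.
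\end{proof}

For the rest of this section the transmitter is at
\[
\g_T=(0,0,h_0),\qquad 0<h_0<h,
\]
and we put $b=(h^2-h_0^2)^{1/2}$. On $\wt K$ we have $r^2=|X|^2-b^2$. So the incident front $t=r$ lies on the timelike hyperboloid $|X|^2-t^2=b^2$.

We now construct the test waves. For $\tau\ge0$ and $\xi=(\xi_1,\xi')\in\Rb\times\Rb^2$, not both zero, let
\[
\zeta=\tau+\I\xi_1,\qquad \mu=\zeta+\sqrt{\zeta^2+|\xi'|^2},\qquad
\theta(\tau,\xi)=(\zeta,\I\xi',\mu)\in\Cb^4,
\]
and let $\Cc$ be the range of $\theta$. The two terms of $\mu$ lie in the same quadrant, so $|\mu|^2\ge|\zeta|^2+|\zeta^2+|\xi'|^2|$. Hence
\begin{equation}\label{mu}
\mu\ne0,\qquad|\mu|\ge|\xi'|,\qquad\re\mu\ge\tau,\qquad\mu^2-2\zeta\mu=|\xi'|^2.
\end{equation}
In the half-space $u:=t-X_1>0$ define
\begin{equation}\label{Phi}
\eta=\frac{t^2-|X|^2+b^2}{2bu},\qquad
\wt\Phi=\frac{-b\zeta+\I\xi'\cdot X'}{u}+\mu\eta,\qquad U=\frac{e^{-\wt\Phi}}u.
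\end{equation}
The last identity in \eqref{mu} allows us to complete the square:
\begin{equation}\label{square}
\wt\Phi=\frac\mu{2b}\Theta,\qquad\Theta=t+X_1-\frac{(X'-c)\cdot(X'-c)}{u},\qquad c=\frac{\I b\xi'}\mu.
\end{equation}
With $\mu'=\mu/(2b)$, both $(\PD_t^2-\PD_{X_1}^2)U$ and $\Delta_{X'}U$ are equal to
\[
\Big(\frac{4\mu'}u+\frac{4\mu'^2(X'-c)\cdot(X'-c)}{u^2}\Big)U.
\]
Thus $\Box U=0$. On the front $\eta=0$, and so
\begin{equation}\label{front}
\wt\Phi(X,r)=\tau z_1+\I\xi\cdot z,\qquad\text{where }z=\frac{(-b,X')}{r-X_1}\in\Rb^3.
\end{equation}
For $|X'|>b$, the function $r-X_1$ is positive and has negative derivative in $X_1$. Therefore $X\mapsto z$ is a diffeomorphism of a neighborhood of $\wt K$ onto its image.

On the ground, the phase $\wt\Phi$ becomes
\[
\Phi(y,t,\vartheta)=\frac{-b\zeta+\I\rho\,\xi'\cdot\vartheta}{u}+\mu\eta,\qquad u=t-y_1,\quad\eta=\frac{t^2-r(y)^2}{2bu}.
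\]
We use this formula for all $\vartheta$ in the closed unit disc. It is linear in $\theta$.

\begin{lemma}\label{lem:adm}
The phase $\Phi$ is admissible on $\{t\ge r(y)\}$, with parameter $\vartheta$. The phase $\Psi=\Phi(y^0,t+r(y),\vartheta)$ is admissible on $\{t\ge r(y^0)-r(y)\}$, with parameters $y^0\in K$ and $\vartheta$.
\end{lemma}

\begin{proof}
We have $\re\Phi=-b\tau/u+\eta\re\mu$ and $Z_e(-1/u)=(1-e_1)/u^2\ge0$. Since $2b\eta=t+y_1-(y_2^2+h_0^2)/u$,
\[
2b\,Z_e\eta=\Big[(1+e_1)-2e_2\frac{y_2}u+(1-e_1)\frac{y_2^2}{u^2}\Big]+(1-e_1)\frac{h_0^2}{u^2}.
\]
The bracket is a perfect square, and it equals $2$ if $e_1=1$. So $Z_e\eta>0$. It follows that $\re Z_e\Phi>0$ when $\re\mu>0$.

Now let $\re\mu=0$. By \eqref{mu}, the vector $c$ is real and $|c|\le b<\rho$. Since $\Phi$ depends on $\vartheta$ only through $\xi'\cdot\vartheta$, we may assume that $|\vartheta|=1$. Then $\Phi=\mu'\Theta(y_1,\rho\vartheta,t)$ with $\Theta$ real. Putting $w=|X'-c|/u>0$, we find
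\[
\Theta_t=1+w^2,\qquad\Theta_{X_1}=1-w^2,\qquad|\nabla_{X'}\Theta|=2w.
\]
Because $\D\rho/\D y_2<1$, the $y$-gradient of $\Theta(y_1,\rho\vartheta,t)$ is strictly shorter than $\Theta_t$. So $Z_e\Phi$ is imaginary and nonzero.

In both cases $\re\Phi_t\ge0$ and $\Phi_t\ne0$. Since $Z_e\Psi=(1+e\cdot\nabla r)\Phi_t$ and $|\nabla r|<1$, the phase $\Psi$ is admissible too.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:line}
Let $\g_T=(0,0,h_0)$ and $\g_R(s)=(s,0,h)$, with $0<h_0<h$. Let $I$ be a nonempty open interval and let $K\subset\{y_2>0\}$. There is $T<\infty$, depending only on $h_0$, $h$, $I$ and $K$, such that if $V_1,V_2\in\Vc(K)$ and
\[
d_{V_1}(s,t)=d_{V_2}(s,t)\qquad\text{for }s\in I,\ t<T,
\]
then $V_1=V_2$.
\end{theorem}

\begin{proof}
Let $T_0=1+\max_K(r^2+2b^2)^{1/2}$ and $T=T_0+T_*+2$. Choose a smooth $\chi(t)$ with $\chi=1$ for $t\le T_0$ and $\chi=0$ for $t\ge T_0+1$. Let $f$ and $J$ be as in Lemma \ref{lem:diff}, and let $F$ and $\varphi$ be as in Proposition \ref{prop:nonrad}. We evaluate $\langle F,\chi U\rangle$ in two ways.

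\emph{Step 1: the use of the data.}
On $\supp F$ we have $u\ge\min_K(r-y_1)>0$. The same holds in the causal future of $\supp F$, so $U$ is smooth near $\supp\varphi$. Since $\Box U=0$,
\[
\langle F,\chi U\rangle=\langle\varphi,\Box(\chi U)\rangle=\langle\varphi,\chi''U+2\chi'\PD_tU\rangle.
\]
The last pairing involves only a neighborhood of the compact set $\wt K\times[T_0,T_0+1]$. There $\eta>b/u$, so $\re\wt\Phi\ge0$ by \eqref{mu} and \eqref{Phi}. As $\varphi$ has finite order there,
\begin{equation}\label{step1}
|\langle F,\chi U\rangle|\le C\lambda^{N_0}\qquad(\tau\ge1)
\end{equation}
for some $N_0$.

\emph{Step 2: multiple scattering on the receiver side.}
Put $M_j=1+\lambda V_j$ and $v=e^{-\Phi}\chi/u$. Apply Proposition \ref{prop:wkb} to $V_2$ and $\Phi$, with $t_1=T_0+2$ and $N=15$, and differentiate twice. For $t\ge r(y)$ we get
\[
\PD_t^2\Rc_{V_2}v=e^{-\Phi}B_2+\PD_t^2R,\qquad
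B_2-\frac{\chi\Phi_t^2}{uQ_2}\in S\Big(\frac{\lambda^{3/2}}{M_2}\Big),
\]
where $Q_2$ is the function $Q$ formed with $V_2$ and $\Phi$. By \eqref{Rop} and \eqref{pair}, the pairing of $E_1(y,\cdot)$ with a function uses at most $13$ of its derivatives, at times $t\ge r(y)$. Since $\re\Phi_t\ge0$, the pairing with $\PD_t^2R$ is at most $C\lambda^{-2}|e^{-\Phi(y,r(y),\vartheta)}|$.

\emph{Step 3: multiple scattering on the transmitter side.}
By \eqref{pair},
\[
\big\langle E_1(y^0,\cdot),(e^{-\Phi}B_2)(y^0,\cdot,\vartheta)\big\rangle
=\Rc_{V_1}\Big[e^{-\Psi}\,\frac{B_2(y^0,t+r(y),\vartheta)}{4\pi r(y)}\Big](y^0,0).
\]
The amplitude in the bracket belongs to $S(\lambda^2/M_2(y^0))$, with parameters $(y^0,\vartheta)$. Apply Proposition \ref{prop:wkb} to $V_1$ and $\Psi$, call the resulting divisor $Q_1$, and set $y=y^0$ and $t=0$. Together with Step 2, this gives
\begin{equation}\label{step3}
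\big\langle E_1(y,\cdot),\PD_t^2\Rc_{V_2}v(y,\cdot)\big\rangle
=e^{-\Phi(y,r(y),\vartheta)}\big(a(y,\vartheta;\theta)+O(\lambda^{-2})\big).
\end{equation}
Here, with $m=\lambda^2/(M_1M_2)$ and all functions evaluated on the front,
\[
a-\frac{\Phi_t^2}{4\pi r\,u\,Q_1Q_2}\in S(\lambda^{-1/2}m).
\]
By Lemma \ref{lem:Q}, $a\in S(m)$ and $|a|\ge cm$ for large $\lambda$.

\emph{Step 4: conclusion.}
Define $g\in C_0^\infty(\Rb^3)$ by $g\,\D z=f\,\D X/(2\pi y_2)$, and let $g_\tau=e^{-\tau z_1}g$. By \eqref{lift}, Lemma \ref{lem:diff}, \eqref{step3} and \eqref{front},
\[
-\langle F,\chi U\rangle=\int e^{-\I\xi\cdot z}a(y,\vartheta;\theta)g_\tau(z)\,\D z+O(\lambda^{-2})\|g_\tau\|_{L^2}.
\]
The map $z\mapsto(y,\vartheta)$ is defined near $\supp g$ and takes values in the convex set $K\times\{|\vartheta|\le1\}$. Using a cutoff, we change it away from $\supp g$ into a smooth map from $\Rb^3$ to this set that is constant for large $z$. Then $a$ and $m$ are defined for all $z$ and satisfy the same estimates. Now $\lambda$ is comparable to $\jx$, and $z_1<0$ on $\supp g$. So \eqref{step1} gives \eqref{crit} with $L=0$. By Proposition \ref{prop:crit}, $g=0$, and hence $V_1=V_2$.
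\end{proof}

\begin{remark}
The impulse in \eqref{model} can be replaced by any known waveform whose support begins at $t=0$. This convolves the data with the waveform, and Titchmarsh's convolution theorem reduces the problem to Theorem \ref{thm:line}. Also, by the analytic Fredholm theorem, $(1+A(p))^{-1}$ is meromorphic on $\Cb$. Hence time-harmonic data for $s\in I$ and for any open band of frequencies determine $V$ as well.
\end{remark}

\section{Transmitter and receiver in a circular trajectory}\label{sect:circle}

We now let both antennas move, and place them in the far field of the scene, as in spotlight SAR. The rectangle $K$ is arbitrary. An antenna is described by the horizontal part $\kappa\in\Rb^2$, $|\kappa|<1$, of the unit vector pointing from the antenna to the scene. The incident field on the ground is $\delta(t-\kappa_T\cdot y)$. The induced source $J$ is again given by \eqref{LS}, and the receiver records the far field
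\[
d_V^\infty(\kappa_T,\kappa_R,t)=\int_KJ(y,t-\kappa_R\cdot y)\,\D y.
\]
Its Laplace transform is $-p^2H_V(p,p\kappa_T,p\kappa_R)$, where
\begin{equation}\label{HV}
H_V(p,k,l)=\int_KV(y)e^{-l\cdot y}\big[(1+A(p))^{-1}e^{-k\cdot y}\big]\,\D y
\end{equation}
is entire in $k,l\in\Cb^2$.

Let the directions of the antennas lie on a circular cone with half-angle $\beta$, whose axis makes the angle $\beta_0$ with the vertical. This circle is parameterized by
\begin{gather*}
\kappa(s)=(c_0+c_1\cos s,\ c_2\sin s),\\
c_0=\sin\beta_0\cos\beta,\qquad c_1=\cos\beta_0\sin\beta,\qquad c_2=\sin\beta.
\end{gather*}
The transmitter is at $\kappa(s+\alpha)$ and the receiver is at $\kappa(s-\alpha)$, where $0\le\alpha<\pi/2$. We assume that
\begin{equation}\label{angles}
0<\beta<\beta_0,\qquad\beta_0+\beta<\frac\pi2,\qquad\tan\alpha\,\tan\beta_0\,\cos\beta<1.
\end{equation}
The first two conditions say that the circle does not enclose the zenith and stays above the horizon. They imply $c_0>c_1$ and $|\kappa(s)|<1$. The third condition always holds in the monostatic case $\alpha=0$.

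\begin{theorem}\label{thm:circle}
Assume \eqref{angles}, and let $I$ be a nonempty open interval. If $V_1,V_2\in\Vc(K)$ and
\[
d_{V_1}^\infty(\kappa(s+\alpha),\kappa(s-\alpha),t)=d_{V_2}^\infty(\kappa(s+\alpha),\kappa(s-\alpha),t)
\]
for $s\in I$ and all $t$, then $V_1=V_2$.
\end{theorem}

\begin{proof}
Let $A_j$ be the operator $A(p)$ formed with $V_j$, and put
\[
k=p\kappa(s+\alpha),\quad l=p\kappa(s-\alpha),\quad
w_1=(1+A_1)^{-1}e^{-k\cdot y},\quad w_2=(1+A_2)^{-1}e^{-l\cdot y}.
\]
The kernel $e^{-p|y-y'|}/|y-y'|$ is symmetric. Therefore
\begin{equation}\label{ident}
H_{V_1}-H_{V_2}=\int V_1w_1(1+A_2)w_2-\int V_2w_2(1+A_1)w_1=\int(V_1-V_2)w_1w_2.
\end{equation}
By hypothesis and analytic continuation, this vanishes for all $s\in\Cb$ and $\re p>0$.

Let $\varkappa=c_0/(c_1\cos\alpha)>1$. For $\tau\ge0$ and $\xi\in\Rb^2$, not both zero, put $\zeta=\tau+\I\xi_1$ and
\[
p=\frac{\varkappa\zeta+\sqrt{\zeta^2+(\varkappa^2-1)\xi_2^2}}{\varkappa^2-1}.
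\]
Then $p\ne0$, and $\re p\ge\tau/(\varkappa-1)$ by \eqref{sqrt}. Also $(\zeta-\varkappa p)^2-\xi_2^2=p^2$. So we can choose $s\in\Cb$ with
\[
p\cos s=\zeta-\varkappa p,\qquad p\sin s=\I\xi_2.
\]
The vector $\theta=(p,k,l)$ is then a continuous function of $(\tau,\xi)$, homogeneous of degree one, and
\[
(k+l)\cdot y=\tau z_1+\I\xi\cdot z,\qquad\text{where }z=2\cos\alpha\,(c_1y_1,c_2y_2).
\]

We check that $pt+k\cdot y$ is admissible. Suppose first that $\re p>0$. Then
\[
\frac{\re k}{\re p}=(c_0-\varsigma c_1\cos\alpha,\ -\varsigma c_2\sin\alpha),\qquad
\varsigma=\varkappa-\frac\tau{\re p}\in[1,\varkappa].
\]
For $\varsigma=1$ this point is $\kappa(\pi+\alpha)$. For $\varsigma=\varkappa$ it is $(0,-\tan\alpha\tan\beta_0\cos\beta)$. By \eqref{angles} both lie in the open unit disc, so $|\re k|<\re p$. Suppose next that $\re p=0$. Then $\tau=0$ and $s$ is real, so $p+e\cdot k=p(1+e\cdot\kappa(s+\alpha))$ is imaginary and nonzero. Changing the sign of $\alpha$ shows that $pt+l\cdot y$ is admissible too.

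By \eqref{wkb2} and Lemma \ref{lem:Q}, for large $\tau$,
\[
p^2w_1w_2=e^{-\tau z_1-\I\xi\cdot z}\big(a+O(\lambda^{-2})\big),
\]
where $a\in S(m)$, $m=\lambda^2(1+\lambda V_1)^{-1}(1+\lambda V_2)^{-1}$, and $|a|\ge cm$ for large $\lambda$. Extend $a$ to all $z\in\Rb^2$ as in Step 4 above. The vanishing of \eqref{ident} gives \eqref{crit} for $g=V_1-V_2$, without the last term. Hence $V_1=V_2$.
\end{proof}

\begin{corollary}\label{cor:nonalg}
Let $\Sigma$ be a subset of the open unit disc that is not contained in an algebraic curve. Then the monostatic data $d_V^\infty(\kappa,\kappa,t)$, for $\kappa\in\Sigma$ and $t\in\Rb$, determine $V\in\Vc(K)$.
\end{corollary}

\begin{proof}
The function $H_V(p,p\kappa,p\kappa)$ is meromorphic in $p\in\Cb$. It is regular at $p=0$, because $A(0)=0$. By \eqref{HV}, its Taylor coefficients at $0$ are real polynomials in $\kappa$. They are determined by their values on $\Sigma$. So the monostatic data are determined for all $\kappa$, and Theorem \ref{thm:circle} applies with $\alpha=0$.
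\end{proof}

\section{Scenes with singularities}\label{sect:rough}

We return to the straight flight line and the rectangle $K\subset\{y_2>0\}$ of Section \ref{sect:line}. We replace \eqref{model} by
\begin{equation}\label{model2}
\Box E+q(x_1,x_2)\delta(x_3)E=\delta(t)\delta(x-\g_T),\qquad q\in L^\infty(K).
\end{equation}
This amounts to a Robin condition on the ground for the part of $E$ that is even in $x_3$. Equation \eqref{LS} holds with $J=-qE$, and we denote the data by $d_q$. The Born approximations of \eqref{model} and \eqref{model2} differ only by the factor $\PD_t^2$.

The transmitter may now be any point $\g_T=(a_1,a_2,a_3)$ with
\begin{equation}\label{elev}
0<a_3y_2<h|y_2-a_2|\qquad\text{for all }y\in K.
\end{equation}
This says that, in projection along the flight direction, the transmitter is seen from the scene at a lower elevation than the flight line. Regarding $r$ as a function of $X$, we have on $\wt K$
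\begin{equation}\label{timelike}
|\nabla_Xr|^2=\frac{(y_1-a_1)^2+(y_2-a_2)^2(1+h^2/y_2^2)}{r^2}>1.
\end{equation}
So the front $t=r(X)$ is again timelike.

On the ground, $\Sc J(y,t)=\frac1{4\pi}\int_{S^1}\int_0^\infty J(y+\varrho e,t-\varrho)\,\D\varrho\,\D e$. In particular, for $g\in L^\infty(K)$,
\begin{equation}\label{Sg}
\Sc(g\delta(t-r))(y,t)=\frac1{4\pi}\int_{S^1}\frac{g(y+\varrho e)}{1+e\cdot\nabla r(y+\varrho e)}\,\D e.
\end{equation}
Here $\varrho\ge0$ solves $\varrho+r(y+\varrho e)=t$, and the integrand is zero if there is no solution. This function is bounded. Since $\Sc$ is a Volterra operator in $t$, the Born series converges for every $q$. It gives $E=E^{\mathrm{in}}+E'$ on $K$, where $E'$ is locally bounded and supported in $\{t\ge r\}$.

\begin{lemma}\label{lem:volt}
Let $J=J_1-J_2$ be the difference of the sources induced by $q_1$ and $q_2$. Then $J=g\delta(t-r)+J'$, where $g=(q_2-q_1)/(4\pi r)$ and $J'$ is supported in $\{t\ge r\}$. If $g=0$ for $r<t_0$, then $J'=0$ for $t<t_0$ and, for small $\ve>0$,
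\[
\|J'\|_{L^2(t<t_0+\ve)}\le C\ve^{1/2}\|g\|_{L^2(r<t_0+\ve)}.
\]
\end{lemma}

\begin{proof}
From $J=-(q_1-q_2)E_1-q_2\Sc J$ we get
\[
J'+q_2\Sc J'=4\pi r\,gE_1'-q_2\Sc(g\delta(t-r)).
\]
The right side vanishes for $t<t_0$, and hence so does $J'$. Both terms on the right satisfy the stated bound. For the first, this holds because $E_1'$ is bounded and supported in $\{t\ge r\}$. For the second, use \eqref{Sg} and change variables from $t$ to $\varrho$. Only the points with $\varrho<\ve$ and $r(y+\varrho e)<t_0+\ve$ contribute. Finally, $\Sc$ has norm at most $\ve/2$ on $L^2(t_0<t<t_0+\ve)$.
\end{proof}

We will use the solvability of the mixed problem \cite[Section 24.1]{Ho}. In a domain with smooth timelike boundary, the wave equation with a smooth source and smooth Dirichlet data, both vanishing in the past, has a smooth solution vanishing in the past, which propagates with speed at most $1$. The same holds with time reversed. The next lemma is a trace estimate of the type found in \cite{LLT}.

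\begin{lemma}\label{lem:trace}
Let $\tilde r\in C^\infty(\Rb^3)$ be affine outside a ball, with $|\nabla\tilde r|>1$. Let $0<t_1-t_0\le1$ and $k\in C_0^\infty(\{\tilde r<t_1\})$. Let $v$ solve $\Box v=0$ in $\{t\ge\tilde r\}$, with $v(X,\tilde r(X))=k(X)$ and $v=0$ for $t\ge t_1$. Put $\Omega=\{\max(\tilde r,t_0)<t<t_1\}$. Then $\|v\|_{L^2(\Omega)}\le C\|k\|_{L^2}$, where $C$ depends only on $\tilde r$.
\end{lemma}

\begin{proof}
For $H\in C_0^\infty(\Omega)$, solve $\Box\psi=H$ with $\psi=0$ on $t=\tilde r$ and for $t\le t_0$. On the boundary, $\nabla\psi=-\psi_t\nabla\tilde r$. So for $t'\le t_1$ the energy identity reads
\[
\int_{t=t'}(|\psi_t|^2+|\nabla\psi|^2)\,\D X+\int_{t=\tilde r<t'}(|\nabla\tilde r|^2-1)|\psi_t|^2\,\D X=2\re\int_{t<t'}H\bar\psi_t\,\D X\D t.
\]
Both terms on the left are nonnegative, and therefore both are at most $C\|H\|_{L^2}^2$. Green's formula gives
\[
\int_\Omega Hv\,\D X\D t=\int_{t=\tilde r}(|\nabla\tilde r|^2-1)\psi_tk\,\D X.
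\]
The right side is at most $C\|H\|_{L^2}\|k\|_{L^2}$, and the lemma follows by duality.
\end{proof}

\begin{theorem}\label{thm:rough}
Let $\g_R(s)=(s,0,h)$, let $I$ be a nonempty open interval, and assume \eqref{elev}. There is $T<\infty$, depending only on $\g_T$, $h$, $I$ and $K$, such that if $q_1,q_2\in L^\infty(K;\Cb)$ and $d_{q_1}(s,t)=d_{q_2}(s,t)$ for $s\in I$ and $t<T$, then $q_1=q_2$.
\end{theorem}

\begin{proof}
Let $T_1=1+\max_Kr$ and $T=T_1+T_*+1$. Apply Proposition \ref{prop:nonrad} to the source $J$ of Lemma \ref{lem:volt}. We get
\[
\Box\varphi=G\delta(t-r)+F',\qquad G=\frac g{2\pi y_2},\quad F'=\frac{J'}{2\pi y_2}.
\]

We first show that $t\ge r$ on $\supp\varphi$. If not, $t-r$ has a negative minimum on the compact set $\supp\varphi\cap\{t\le T_1\}$. Near a point where this minimum is attained, $\Box\varphi=0$ and $\varphi$ vanishes on one side of a level surface of $t-r$. This surface is noncharacteristic by \eqref{timelike}. By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, $\varphi$ vanishes near the point, which is a contradiction.

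Suppose that $G\ne0$, and let $t_0$ be the minimum of $r$ on $\supp G$. Then $\varphi=0$ for $t<t_0$, by Lemma \ref{lem:volt} and causality. For a small $\delta>0$, cover $\wt K$ by finitely many balls of radius $\delta$ centered in $\wt K$. On each concentric ball of radius $3\delta$, the function $r$ agrees with a function $\tilde r$ as in Lemma \ref{lem:trace}, obtained by gluing $r$ to its linear approximation.

Let $t_1=t_0+\ve$ with $\ve<\delta$. Let $k\in C_0^\infty(\{r<t_1\})$ be supported in one of the small balls, and let $v$ be as in Lemma \ref{lem:trace}. For $t\ge t_0-\delta$, the support of $v$ lies over the ball of radius $3\delta$. Extend $v$ smoothly across the front, and cut it off in $t<t_0-\delta/2$. Then $\Box v$ vanishes to infinite order on $\supp\varphi$, so $\langle\varphi,\Box v\rangle=0$ by \cite[Theorem 2.3.3]{Ho}. This means that
\[
\int Gk\,\D X=-\int_\Omega F'v\,\D X\D t.
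\]
Now we use Lemma \ref{lem:trace}, sum over the balls, and apply Lemma \ref{lem:volt}:
\[
\|G\|_{L^2(r<t_1)}\le C\|F'\|_{L^2(t<t_1)}\le C\ve^{1/2}\|G\|_{L^2(r<t_1)}.
\]
The constants do not depend on $\ve$. For small $\ve$ we get $G=0$ in $\{r<t_0+\ve\}$, contrary to the choice of $t_0$. Hence $G=0$ and $q_1=q_2$.
\end{proof}

\appendix
\section{}

Here we prove Lemma \ref{lem:res} and Proposition \ref{prop:crit}.

\subsection{Proof of Lemma \ref{lem:res}}
We use a weighted form of the energy argument of Bamberger and Ha Duong \cite{BHD}. Extend $\ell$ to a bounded function on $\Rb^3$ with $|\nabla\ell|\le1$. Let $\sigma=\re p>0$ and $(1+A)w=g$ in $C(K)$, where $A=A(p)$. The function
\[
u(x)=-p^2\int_K\frac{e^{-p|x-y|}}{4\pi|x-y|}V(y)w(y)\,\D y
\]
belongs to $H^1(\Rb^3)$, equals $w-g$ on $K$, and solves $(p^2-\Delta)u=-p^2Vw\,\delta(x_3)$. Multiply this equation by $\bar pe^{2\sigma\ell}\bar u$, integrate, and take real parts:
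\begin{multline*}
\sigma\int_{\Rb^3}e^{2\sigma\ell}\Big(|pu|^2+|\nabla u|^2+2\re(\bar p\bar u\,\nabla\ell\cdot\nabla u)\Big)\D x\\
+|p|^2\re\Big(p\int_KVe^{2\sigma\ell}(u+g)\bar u\,\D y\Big)=0.
\end{multline*}
The first integral is nonnegative. It follows that
\begin{equation}\label{L2}
\|\sqrt Ve^{\sigma\ell}w\|_{L^2(K)}\le\frac{2|p|}\sigma\|\sqrt Ve^{\sigma\ell}g\|_{L^2(K)}.
\end{equation}
If $g=0$, then $Vw=0$ and so $w=-Aw=0$. Since $A$ is compact on $C(K)$, the operator $1+A$ is invertible.

Now let $\sigma\ge1$. For $j=1,2,3$, the kernel of $A^j$ is bounded by $C|p|^{2j}e^{-\sigma|y-y'|}V(y')$ multiplied by
\[
|y-y'|^{-1},\qquad1+\big|\log|y-y'|\big|,\qquad1,
\]
respectively, and the kernel of $A^3$ is continuous. Estimate \eqref{res} follows from $w=g-Ag+A^2w$, the Cauchy--Schwarz inequality and \eqref{L2}.

Finally, $(1+A)^{-1}-1=-A+A^2-(1+A)^{-1}A^3$. Apply \eqref{res}, with $\ell(y)=|y-y'|$, to the kernel of $A^3$ as a function of $y$. We find that the kernel of $(1+A)^{-1}-1$ is holomorphic in $p$ and bounded by $C|p|^{11}e^{-\sigma|y-y'|}/|y-y'|$. Divide it by $p^{13}$, and let $\Gamma$ be the inverse Laplace transform. Integration over $\re p=1$ gives the bound on $\Gamma$. Letting $\re p\to\infty$ shows that $\Gamma=0$ for $t<|y-y'|$. \qed

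\subsection{Proof of Proposition \ref{prop:crit}}
All norms here are $L^2$ norms. For a function $c(z,\xi)$, depending also on $\tau$, define $\Op(c)$ by
\[
\widehat{\Op(c)v}(\xi)=\int e^{-\I\xi\cdot z}c(z,\xi)v(z)\,\D z.
\]
Let $P=\Op(a(z;\theta(\tau,\xi)))$. We will show that
\begin{equation}\label{lower}
\|v\|\le C\|Pv\|\qquad\text{for }v\in C_0^\infty(\Rb^n)\text{ and all large }\tau.
\end{equation}

We use the calculus of type $(1,\frac12)$, uniformly in $\tau\ge1$; see \cite[Sections 18.5 and 18.6]{Ho}, with the metric $\jx\,\D z^2+\jx^{-2}\D\xi^2$. Say that $c$ has weight $m'$ if
\[
|\PD_z^i\PD_\xi^jc|\le C_{ij}\,m'\jx^{i/2-j}\qquad\text{for all }i,j.
\]
All our weights lie between two powers of $\jx$. We need three facts.
\begin{enumerate}
\item If $c_1$ and $c_2$ have weights $m_1$ and $m_2$, then $\Op(c_1)\Op(c_2)-\Op(c_1c_2)$ has a symbol of weight $m_1m_2\jx^{-1/2}$. This holds for each term in the expansion of the composition, and the remainder has arbitrarily low order.
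\item A symbol of weight $\jx^{-1/2}$ gives an operator of norm $O(\tau^{-1/2})$.
\item If $c$ has weight $1$ and $|c|\le C_0$, then $\|\Op(c)\|\le C_0+1$ for large $\tau$. This follows from the usual square root argument, applied to $(C_0+\frac12)^2-|c|^2$.
\end{enumerate}

\emph{Step 1: smoothing of $\theta$.}
Choose $\delta>0$ so small that the closed polydiscs of radius $2\delta$ about the points $\theta(\tau,\xi)$ with $\jx=1$ lie in the conic neighborhood of $\Cc$ on which the hypotheses on $a$ hold. For $0<\ve<\delta/4$, choose a smooth function $\theta_\ve$, homogeneous of degree one, with $|\theta-\theta_\ve|\le\ve\jx$. For $w\in\Cb^d$ with all $|w_j|\le\delta$, put
\[
a_w(z,\xi)=a(z;\theta_\ve+\jx w),\qquad P_w=\Op(a_w).
\]
By Cauchy's estimates, $a_w$ has weight $m=m(z,\jx)$, uniformly in $w$. Moreover $|a_w|$ is comparable to $m$, with constants that do not depend on $\ve$. Note also that $c\le m\le\jx^2$. In what follows, $C$ is independent of $\ve$, and $\tau$ is large depending on $\ve$.

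By (1) and (2), $\Op(1/a_0)P_0-1$ has norm $O(\tau^{-1/2})$. By (3), $\|\Op(1/a_0)\|\le C$. Hence
\begin{equation}\label{P0}
\|v\|\le C\|P_0v\|.
\end{equation}
Next, $P_w-\Op(a_w/a_0)P_0$ has a symbol of weight $m\jx^{-1/2}$. Divide this symbol by $a_0$ in the same way, and repeat. After five divisions in all,
\[
P_w=\big(\Op(a_w/a_0)+R_1\big)P_0+R_2,
\]
where $R_1$ and $R_2$ have symbols of weight $\jx^{-1/2}$. By (2), (3) and \eqref{P0},
\begin{equation}\label{Pw}
\|P_wv\|\le C\|P_0v\|.
\end{equation}

\emph{Step 2: proof of \eqref{lower}.}
Write $\theta=\theta_\ve+\jx\,\omega(\tau,\xi)$, so that $|\omega|\le\ve$. By Cauchy's formula, $a(z;\theta)-a_0$ is the mean value over the torus $|w_1|=\dots=|w_d|=\delta$ of
\[
\Big(\prod_{j=1}^d\frac{w_j}{w_j-\omega_j}-1\Big)a_w.
\]
The first factor does not depend on $z$ and is bounded by $C\ve$. So it acts as a Fourier multiplier applied after $P_w$. By \eqref{Pw}, $\|(P-P_0)v\|\le C\ve\|P_0v\|$. Fix $\ve$ with $C\ve\le\frac12$. Then \eqref{lower} follows from \eqref{P0}.

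\emph{Step 3: conclusion.}
Suppose that $g\ne0$, and let $L_0<L$ be the maximum of $z_1$ on $\supp g$. Then $\|g_\tau\|\ge e^{-L_0\tau}\|g\|$. We claim that, for large $\tau$ and all $\xi$,
\begin{equation}\label{final}
|\widehat{Pg_\tau}(\xi)|\le C\jx^{-2}\|g_\tau\|.
\end{equation}
We may assume that $N_0\ge0$. Put $\ve'=(L-L_0)/(N_0+2)$. If $\jx\le e^{\ve'\tau}$, then \eqref{final} follows directly from \eqref{crit}. If $\jx>e^{\ve'\tau}$ and $\tau$ is large, then $\tau\le\jx^{1/2}$ and $|\xi|\ge\jx/2$. Integrating by parts $j$ times in $z$ gives
\[
|\widehat{Pg_\tau}(\xi)|\le C_j\jx^{2-j/2}e^{C'\tau},
\]
with $C'$ independent of $j$. This implies \eqref{final} when $j$ is large.

Since $n\le3$, we have $\int\jx^{-4}\D\xi\le C/\tau$. So \eqref{lower} and \eqref{final} give
\[
\|g_\tau\|\le C\|Pg_\tau\|\le C\tau^{-1/2}\|g_\tau\|
\]
for all large $\tau$, which is impossible. Hence $g=0$. \qed

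\end{document}
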